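# Improved Bounds for Capacitated Set Cover and for Covering with Directional Antennas

Claude

*Autonomous unpublished manuscript*

**Abstract.** First, we consider capacitated set cover with unsplittable demands. We show that an approximation with ratio $r$ for the uncapacitated version can be converted in polynomial time to an approximation with ratio $r+1.255$ for the capacitated one. The best previous ratio was $r+1.357$.

Next, we show that no such conversion achieves a ratio below $r+1+\frac1{2e}\approx r+1.184$ unless P = NP. This bound is tight when every demand is either very small or larger than $1/2$.

Finally, we give a deterministic polynomial-time algorithm with ratio $1.616$ for covering customers with capacitated antennas of variable angular range, and for shipping with deadlines. The best previous ratios were $2.357$ and $2$, respectively.

## 1 Introduction

In capacitated set cover we are given elements with demands and a family of sets. The elements must be partitioned into as few parts as possible, so that each part lies in a set of the family and has total demand at most one. Bin packing is the case of a single set.

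Two geometric cases were studied by Berman, Jeong, Kasiviswanathan and Urgaonkar [4]. In MinAntVar, a base station serves customers with directional antennas of unit capacity, and a narrower antenna has a longer reach. In BinSchedule, items with weights and time windows are sent in shipments of unit capacity. They obtained ratio 3 for both problems. A reduction from Partition shows that ratios below $3/2$ are NP-hard to achieve.

Berman, Karpinski and Lingas [5] showed that an uncapacitated cover within ratio $r$ of the optimum yields a capacitated cover within ratio $r+1.357$. They also solved the uncapacitated antenna problem exactly, which gave ratio $2.357$ for both problems. They expected their method to reach $r+1.3$, and asked about ratios below $r+1.3$ and $2.3$. We know of no later improvement for the general problem or for MinAntVar. For BinSchedule, also known as clique partitioning in weighted interval graphs, the best ratio we know of is 2, due to Myung [15]; see the account in [7].

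Our first result is the ratio $r+1.255$. We keep the slack function of [5] and precede the final packing with two local searches. The first fills the sets that contain an element of demand above $1/2$. Doron-Arad and Shachnai [8] treated such elements in a similar way for bin packing with conflicts. We use the potential of Filmus and Ward [12], because we must also account for the elements taken from the other sets of the optimum. The second search adapts Berman's squared-weight algorithm for set packing [3].

Our second result is that the natural target $r+1$ is out of reach. The additive constant cannot be smaller than $1+\frac1{2e}$, even if the given cover is optimal.

For $r=1$ this rules out a ratio below $2.18$ for any general conversion. Our third result goes well below that by using geometry, and gives ratio $1.616$ for MinAntVar and BinSchedule. We split the instance with a shifted dissection, in the manner of Arora [1] and Chan [6]. We then round a fractional solution and pack the leftovers, as in the method of Bansal, Caprara and Sviridenko [2].

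**Organization:** Section 2 gives notation and three basic lemmas. Section 3 derives the ratio $r+1.255$, and Section 4 proves the lower bound. Section 5 treats MinAntVar and BinSchedule.

## 2 Preliminaries

An instance consists of $U=\{1,\dots,n\}$, rational demands $d_i\in[0,1]$, and an explicitly listed family $\mathcal S$ that covers $U$. For numbers $x_i$ we write $x(A)=\sum_{i\in A}x_i$, and $x_+=\max(x,0)$. A set $Q$ is *feasible* if $d(Q)\le1$ and $Q$ is contained in a member of $\mathcal S$. We denote by OPT the minimum number of feasible sets that cover $U$, and by $\tau\le\mathrm{OPT}$ the minimum number of members of $\mathcal S$ that cover $U$. Subsets of feasible sets are feasible, so a cover can always be turned into a partition.

Element $i$ has *class* $k$ if $\frac1{k+1}<d_i\le\frac1k$. Elements of class 1 are *big*. Following [5], an element of class $k\ge2$ has *slack* $s_i=\frac1{k(k+1)}$ and *weight* $w_i=d_i+s_i$. If $d_i=0$, then $s_i=w_i=0$. For class $k$ we have
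$$w_i>\frac1k,\qquad \frac{d_i}{k+1}\le s_i<\frac{d_i}{k}.$$
In particular, $d(X)<1/j$ implies $s(X)\le1/j^2$ for every integer $j\ge2$.

**Lemma 1.** *If $d(X)<1/2$, then $w(X)<0.6911$. If moreover $X$ has an element of class 3, then $w(X)<0.646$.*

**Proof.** Without an element of class 2, $s(X)\le\frac16$. With one, the remaining demand is below $\frac16$. Then $s(X)\le\frac16+\frac1{42}+\frac1{42^2}$ if class 6 occurs, and $s(X)\le\frac16+\frac16\cdot\frac17$ otherwise. If class 3 occurs, then $s(X)\le\frac1{12}+\frac1{16}$. ∎

The next lemma is from [5]. Appendix A contains a short proof.

**Lemma 2.** *If $X$ has no big element, then First Fit Decreasing (FFD) splits $X$ into at most $w(X)+1$ parts of demand at most one.*

We also need a standard fact about fractional assignments (cf. [14]). Elements are assigned to $h$ sets, each element only to sets allowed for it, and to a total extent of exactly one or at most one. The load of each set is prescribed or bounded from above.

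**Lemma 3.** *At a vertex of this polytope, at most $h$ elements have a fractional variable, and the bipartite support graph is a forest.*

**Proof.** Add slack variables. With $n'$ elements, a vertex has at most $n'+h$ positive variables. Every element owns at least one of them, and an element with a fractional variable owns at least two. Along a cycle of the support, demand could be shifted in either direction without changing any load, which is impossible at a vertex. Elements of demand zero do not affect the loads, so they are integral at a vertex. ∎

Throughout, $\beta=1/e$.

## 3 Converting a cover into a capacitated cover

Suppose that we are given a cover of $U$ by $m$ members of $\mathcal S$. By Lemma 2, any set $X$ of non-big elements can be covered with $m+w(X)$ feasible sets. The two phases below cover the big elements and reduce the weight that is left for FFD.

### 3.1 Sets with a big element

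Let $n_1$ be the number of big elements.

**Lemma 4.** *Fix $\varepsilon>0$, and let the non-big elements have values $0\le v_i\le2d_i$. In polynomial time we can find a feasible set $Q_b\ni b$ for each big $b$, with the following property. Let $C$ be the set of non-big elements in $\bigcup Q_b$. Let $X$ be the set of non-big elements in $\bigcup O_b$, for any disjoint feasible sets $O_b\ni b$. Then*
$$(1-\beta)\,v(X\setminus C)\le\beta\, v(X\cap C)+(1-\beta)\,v(C\setminus X)+2\varepsilon n_1. \tag{1}$$

**Proof.** Let $\Delta_k=\int_0^1u^ke^{-u}\,du$. This sequence is decreasing, and $\Delta_0=1-\beta$. Integration by parts gives
$$k\Delta_{k-1}=\Delta_k+\beta\le\Delta_1+\beta=1-\beta\qquad(k\ge1).$$

The sets $Q_b$ may overlap. Let $k_i$ be the number of them that contain the non-big element $i$, and let
$$\Phi=\sum_iv_i(\Delta_0+\dots+\Delta_{k_i-1}).$$
Then $0\le\Phi\le n_1$. Start with $Q_b=\{b\}$. Finding the best replacement for one $Q_b$ is a knapsack problem for each member of $\mathcal S$ containing $b$, so it can be done within additive error $\varepsilon$ [13]. We make replacements as long as we find one that increases $\Phi$ by more than $\varepsilon$. At the end, no replacement gains more than $2\varepsilon$.

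Replacing $Q_b$ with $O_b$ gains at least
$$\sum_{i\in O_b\setminus\{b\}}v_i\Delta_{k_i}-\sum_{i\in Q_b\setminus\{b\}}v_i\Delta_{k_i-1}.$$
Summing over $b$ gives
$$\sum_{i\in X}v_i\Delta_{k_i}\le\sum_{i\in C}v_ik_i\Delta_{k_i-1}+2\varepsilon n_1.$$
Now (1) follows from the relations for $\Delta_k$. ∎

### 3.2 Sets without a big element

A non-big element is *heavy* if its class is at most 7, and *light* otherwise. For a feasible set $Q$ without a big element, let $h(Q)\le7$ be the number of its heavy elements and $L(Q)$ the weight of its light elements. Define
$$\mathrm{val}(Q)=w(Q)-1-\beta L(Q),\qquad t(Q)=\frac{\mathrm{val}(Q)}{h(Q)+1}\le1.$$

**Lemma 5.** *Fix $\varepsilon>0$, and let $V$ be a set of non-big elements. In polynomial time we can find a family $\mathcal P$ of disjoint feasible subsets of $V$ with the following property. For any family $\mathcal O$ of disjoint feasible subsets of $V$,*
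$$\sum_{Q\in\mathcal P}\mathrm{val}(Q)\ge\sum_{O\in\mathcal O}\bigl(2t(O')_+-2\varepsilon\bigr),$$
*where $O'$ is $O$ without the light elements covered by $\mathcal P$.*

**Proof.** We start with $\mathcal P=\varnothing$ and increase $\sum_{Q\in\mathcal P}t(Q)^2$. A *move* adds at most seven disjoint feasible subsets of $V$, each with $t>0$, whose light elements are not covered by $\mathcal P$. It deletes the members of $\mathcal P$ that share a heavy element with an added set.

The best move can be found within error $\varepsilon^2/2$. Choose $\eta<1/8$ with $1/\eta$ an integer and $126\eta\le\varepsilon^2/2$. For each added set we enumerate:

- a member of $\mathcal S$ containing it;
- its elements of demand above $\eta$;
- the total demand of its other elements, rounded down to a multiple of $\eta$.

We realize these totals by a vertex as in Lemma 3, and drop the at most seven fractional elements. Each set loses at most $8\eta$ in demand, hence at most $9\eta$ in value and $18\eta$ in $t_+^2$. Sets that end up with $t\le0$ are omitted.

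We make moves as long as we find one that gains more than $\varepsilon^2/2$. This takes $O(n/\varepsilon^2)$ steps, after which no move gains more than $\varepsilon^2$.

Consider the sets $O\in\mathcal O$ with $t(O')>0$. Let $N(O)$ consist of the members of $\mathcal P$ that share a heavy element with $O$. If $N(O)$ is empty, then adding $O'$ is a move, so $t(O')\le\varepsilon$. Otherwise assign $O$ to a member $Q\in N(O)$ with the largest $t(Q)$, and write $O\to Q$.

At most seven sets are assigned to one $Q$, and adding the corresponding sets $O'$ is a move. Hence
$$\sum_{O\to Q}\Bigl(t(O')^2-\sum_{R\in N(O)\setminus\{Q\}}t(R)^2\Bigr)\le t(Q)^2+\varepsilon^2.$$
Divide by $u=t(Q)+\varepsilon$, and use $t(O')^2/u\ge2t(O')-u$ and $t(R)\le u$. This gives
$$\sum_{O\to Q}\Bigl(2t(O')-\varepsilon-\sum_{R\in N(O)}t(R)\Bigr)\le t(Q)+\varepsilon.$$
Sum over those $Q$ to which some set is assigned. Each $R$ belongs to $N(O)$ for at most $h(R)$ sets $O$, and $(h(R)+1)t(R)=\mathrm{val}(R)$. The claim follows. ∎

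### 3.3 Approximation ratio $r+1.255$

Let $\varepsilon=10^{-4}$. Give each non-big element an *allowance*: $A_i=\beta w_i+0.014$ in class 3, and $A_i=\beta w_i$ otherwise. The algorithm has three steps.

1. Apply Lemma 4 with $v_i=(w_i-A_i)/(1-\beta)\le w_i$.
2. Apply Lemma 5 to the set $V$ of non-big elements outside $C$.
3. Assign each remaining element to a set of the given cover that contains it, and run FFD within each of these sets.

The number of sets produced is at most
$$n_1+|\mathcal P|+m+w\Bigl(V\setminus\bigcup\mathcal P\Bigr)=m+n_1+w(V)-\sum_{Q\in\mathcal P}\bigl(\mathrm{val}(Q)+\beta L(Q)\bigr).$$

Fix an optimal partition, and let $X$ be the set of non-big elements in its parts that have a big element. Add $A(X\setminus C)$ to both sides of (1). Since $\beta v_i\le A_i$, we obtain
$$w(X\setminus C)\le A(X)+w(C\setminus X)-A(C\setminus X)+2\varepsilon n_1.$$
Apply Lemma 5 to the sets $O\cap V$, where $O$ ranges over the parts without a big element. Altogether the algorithm produces at most
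$$m+\sum_O\mathrm{cost}(O)+2\varepsilon\,\mathrm{OPT}$$
sets, where the sum is over all parts and the costs are as follows.

If $O$ contains a big element $b$, then $\mathrm{cost}(O)=1+A(O\setminus\{b\})$. Otherwise
$$\mathrm{cost}(O)=w(O)-A(O\cap C)-\beta L\Bigl(O\cap\bigcup\mathcal P\Bigr)-2t(O')_+,$$
where $O'$ is $O\cap V$ without the light elements covered by $\mathcal P$.

**Lemma 6.** *Every part $O$ satisfies $\mathrm{cost}(O)<1.25475$.*

**Proof.** If $O$ has a big element, then at most one of its elements has class 3. By Lemma 1,
$$\mathrm{cost}(O)-1\le\max(0.6911\beta,\ 0.646\beta+0.014)<0.2543.$$

Otherwise let $g=w(O)-1\le s(O)$, $L=L(O)$ and $h=h(O')$. Let $D$ be the set of heavy elements of $O\cap C$, and let $L_1$ be the weight of the light elements of $O\setminus O'$. Then
$$\mathrm{val}(O')=g-w(D)-\beta L-(1-\beta)L_1.$$
The light elements of $O\setminus O'$ contribute at least $\beta L_1$ to the two middle terms of $\mathrm{cost}(O)$. Hence, whenever $0\le\alpha\le\min\bigl(\frac2{h+1},\frac\beta{1-\beta}\bigr)$,
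$$\mathrm{cost}(O)-1\le(1-\alpha)g+\alpha\beta L+\alpha w(D)-A(D). \tag{2}$$

If also $\alpha\le\beta$, the right side is at most $(1-\alpha)s(O)+\alpha\beta L$. To this expression a heavy element of class $k$ contributes $\frac{1-\alpha}{k(k+1)}$. A light element $i$ contributes at most $\gamma d_i$, where
$$\gamma=\frac{1-\alpha+9\alpha\beta}{8}.$$

*Case 1: no element of class 2.* Take $\alpha=1/4$. Every element contributes at most $d_i/4$, so the bound is $1/4$.

*Case 2: one element of class 2.* The other elements have total demand below $2/3$. The bound is therefore at most
$$c-\sum u_k,\qquad c=\frac{1-\alpha}6+\frac{2\gamma}3,\qquad u_k=\frac\gamma{k+1}-\frac{1-\alpha}{k(k+1)},$$
where the sum has a term $u_k$ for each other heavy element of class $k$. There are at most five such elements, and we choose $\alpha$ according to their number.

| Other heavy elements | $\alpha$ | $c$ | $u_3$ | $u_4,\dots,u_7$ |
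|---|---|---|---|---|
| 0 | $0$ | $1/4$ | – | – |
| 1, 2 or 3 | $\beta$ | $<0.2596$ | $>0.0051$ | $>0.014$ |
| 4 or 5 | $2/7$ | $<0.2575$ | $>-0.0077$ | $>0.0057$ |

In the last row, at most one of these elements has class 3. In every row the bound is below $0.2545$.

*Case 3: two elements of class 2.* The other elements have total demand below $1/3$.

- If one of them has class 3, then the rest are light and weigh less than $0.0903$, and $g\le\frac13+\frac1{12}+\frac1{144}<0.4237$.
- If none has class 3, then $g\le\frac13+\max\bigl(\frac1{20}+\frac2{15}\cdot\frac17,\ \frac1{15}\bigr)<0.4024$. The two terms correspond to class 4 occurring or not.

If an element of class 2 lies in $D$, then $\alpha=0$ gives the bound $0.4237-\beta/2<0.24$. Otherwise $h\in\{2,3,4\}$.

For $h=2$ take $\alpha=\beta/(1-\beta)$. The two elements of class 2 weigh at least 1 together, so $g\ge w(D)+L$. Hence (2) is at most $(1-\beta)g-\bigl(A(D)-\beta w(D)\bigr)$. An element of class 3, if there is one, lies in $D$. The bound is at most
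$$\max\bigl(0.4024(1-\beta),\ 0.4237(1-\beta)-0.014\bigr)<0.2544.$$

For $h=3$ take $\alpha=1/2$. Then (2) is at most $\frac g2+\frac\beta2(L+w(D))$. With an element of class 3, we have $L+w(D)<0.0903$. Without one, the elements counted in $L+w(D)$ have total demand below $5/24$, and so weigh less than $0.261$. In both cases the bound is below $0.25$.

For $h=4$ there is no element of class 3, $D$ is empty, and $L<0.0903$. Taking $\alpha=2/5$ gives
$$0.6\cdot0.4024+0.4\beta\cdot0.0903<0.25475.\qquad∎$$

Since $1.25475+2\varepsilon<1.255$ and $\tau\le\mathrm{OPT}$, we have proved our first main result.

**Theorem 1.** *Given an instance of capacitated set cover and an uncapacitated cover with $m$ sets, a capacitated cover with at most $m+1.255\,\mathrm{OPT}$ sets can be found in polynomial time. In particular, an uncapacitated cover with ratio $r$ yields a capacitated cover with ratio $r+1.255$.*

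## 4 Lower bound $r+1+1/(2e)$

We use the following form of Feige's theorem [10], given by Feige, Lovász and Tetali [11]. Fix $c_0,\eta>0$. Given a set $W$, an integer $t$, and a family $\mathcal A$ of subsets of $W$ of size $|W|/t$ each, it is NP-hard to distinguish between two cases.

- **Yes:** some $t$ disjoint members of $\mathcal A$ cover $W$.
- **No:** for every $x\le c_0t$, any $x$ members cover at most a fraction $1-(1-1/t)^x+\eta$ of $W$.

Instances with bounded $t$ can be solved by enumeration, so we may assume that $t$ exceeds any given constant.

**Theorem 2.** *Fix a rational $r\ge1$ and $\varepsilon,\delta>0$. Unless P = NP, no polynomial-time algorithm converts every uncapacitated cover of size at most $r\tau$ into a capacitated cover of size at most $(r+1+\frac1{2e}-\varepsilon)\mathrm{OPT}$. This holds even if all demands lie in $[0,\delta]\cup(\frac12,1]$.*

**Proof.** Let $c_0=r+2$, choose a rational $0<\eta<\min(\varepsilon/3,\ e^{-c_0}/2)$, and put $\mu=\lfloor rt\rfloor-2$. The instance has three kinds of elements:

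- $t$ big elements, each of demand $\frac12+\eta$;
- the elements of $W$, each of demand $(\frac12-\eta)t/|W|$;
- the elements of $W\times\{1,\dots,\mu\}$, each of demand zero.

By first duplicating the elements of $W$, we make their demands at most $\delta$.

For each big $b$ and each $A\in\mathcal A$ there is a *main* set $\{b\}\cup A\cup(A\times\{1,\dots,\mu\})$. The *auxiliary* sets are the set of all big elements, the set $W$, and the $\mu$ sets $W\times\{j\}$. They are disjoint, and they form the given cover, of size $\lfloor rt\rfloor$.

We check that $\tau\ge t$, so that the given cover has size at most $r\tau$. A cover that omits some $W\times\{j\}$ needs at least $t$ main sets. A cover that uses all these sets needs two more, since no set contains all big elements and also meets $W$. Finally, $\mu+2\ge t$.

In the Yes case, $t$ main sets form a capacitated cover, so $\mathrm{OPT}\le t$.

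In the No case, take any capacitated cover, and let $x$ of its sets be contained in main sets. If $x>c_0t$, the cover has more than $(r+2)t$ sets. Otherwise, for large $t$, the corresponding members of $\mathcal A$ miss at least a fraction $e^{-x/t}-2\eta>0$ of $W$. The cover then needs, in addition:

- $\mu$ sets for the elements of demand zero;
- $(t-x)_+$ sets for the big elements;
- $t(\frac12-\eta)(e^{-x/t}-2\eta)$ sets for $W$.

For all $u\ge0$ we have $\max(u,1)+\frac12e^{-u}\ge1+\frac1{2e}$. The total is therefore at least $(r+1+\frac1{2e}-2\eta)t-3$. For large $t$ this exceeds $(r+1+\frac1{2e}-\varepsilon)t$, so the algorithm would distinguish the two cases. ∎

For these demands the bound is attained. Suppose that they lie in $[0,\delta]\cup(\frac12,1]$, where $1/\delta\ge8$ is an integer. In Section 3.3, a part with a big element then costs at most $1+\beta(1+\delta)/2$, and any other part costs at most $1+\delta$. The parameter $\varepsilon$ of that section can be any positive constant.

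**Corollary 1.** *For demands in $[0,\delta]\cup(\frac12,1]$, the best ratio of a polynomial-time conversion tends to $r+1+\frac1{2e}$ as $\delta\to0$, unless P = NP.*

## 5 Approximation ratio 1.616 for MinAntVar

Customer $j$ has a position $\theta_j$ on a circle of circumference one. It also has a *width* $\lambda_j\in(0,1]$, the largest angular range of an antenna that reaches it. Both numbers are rational. A set of customers can share an antenna if its demand is at most one and it lies in an arc whose length is the least of its widths.

Such an arc can be chosen to start at a customer, so $\mathcal S$ has at most $n^2$ members. We refer to feasible sets as *antennas*.

Fix a large odd constant $q$, and put
$$\delta=1/q,\qquad K=q^3,\qquad M=4q^4.$$
The constants hidden in $O(\delta)$ below are absolute. A customer is *small* if $d_j\le\delta$, and *large* otherwise.

We use weights $\omega_j=1/k$ for a large customer of class $k$, and $\omega_j=w_j$ for a small one. Thus $\omega_j\le2d_j$ for all customers, and $\omega_j\le w_j$ for non-big ones. A set $X$ of non-big customers inside one member of $\mathcal S$ can be served by $\omega(X)+q$ antennas. To see this, pack each large class $k$ separately, $k$ customers at a time, and apply Lemma 2 to the small customers.

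### 5.1 Serving a block with few antennas

Let $B$ and $F$ be disjoint sets of customers. We call $B$ a *block* and the customers of $F$ *free*. A *plan* for $B$ is a family of at most $2M$ antennas within $B\cup F$ that covers $B$. Given prices $\pi_j$ on $F$, let $\pi(P)$ be the total price of the free customers covered by the plan $P$.

An antenna $Q\subseteq B\cup F$ has one of three types.

1. Its small free customers have total demand at least $\delta$.
2. It is not of type 1 and has a large free customer. In this case we *mark* a large free customer of least demand.
3. It is of neither type above.

Put $\varphi_Q=3/2$ for type 3, and $\varphi_Q=1$ otherwise. For a free $j\in Q$, put $p_j=1/2$ if $j$ is marked, and $p_j=1$ otherwise.

**Lemma 7.** *Let $0\le\pi_j\le\omega_j$ for $j\in F$, and suppose that $M$ antennas suffice for $B$. In polynomial time we can find a plan $P$ such that*
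$$|P|-\pi(P)\le\sum_{Q\in\mathcal Q}\Bigl(\varphi_Q-\sum_{j\in Q\cap F}p_j\pi_j+6\delta\Bigr)$$
*for every family $\mathcal Q$ of at most $M$ disjoint antennas within $B\cup F$ that covers $B$.*

**Proof.** From each antenna of type 1 remove a minimal set of small free customers with demand at least $\delta$. This loses a price of at most $4\delta$ and leaves a load of at most $1-\delta$.

Enumerate $h=|\mathcal Q|$ and, for each antenna, its type, its marked customer, a member of $\mathcal S$ containing it, and its customers of demand above $\delta/M$. Assign the remaining customers fractionally so as to maximize the total price. Customers of $B$ are assigned fully, free customers at most once, and antennas of type 1 have capacity $1-\delta$.

Take an optimal vertex. By Lemma 3, at most $h$ customers are fractional. Drop those that are free, losing a price of at most $2\delta h$.

For each fractional customer of $B$, join two of the antennas in its support by an edge. These edges form a forest. Color it with two colors, choose one color at random, and send each fractional customer to the end of its edge that has this color.

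An antenna of the chosen color receives an extra demand of at most $\delta$. We make room as follows.

- Type 1 already has enough room.
- For type 2 we drop the marked customer.
- For type 3 we open a second antenna inside the same member of $\mathcal S$.

Each antenna has the chosen color with probability $1/2$, so the inequality holds in expectation. We return the plan with the least $|P|-\pi(P)$ over all guesses and both colors. ∎

Taking $B=U$ and $F=\varnothing$ gives ratio $\frac32+6\delta$ when $\mathrm{OPT}\le K$. We always try this, and assume from now on that $\mathrm{OPT}>K$.

### 5.2 Decomposition into blocks

Call a set $R$ *cheap* if the algorithm of Lemma 7, run with $B=R$ and $F=\varnothing$, returns a plan with at most $2K$ antennas. A set that is not cheap needs more than $K$ antennas.

Fix a shift $\sigma\in\{0,\frac1q,\dots,\frac{q-1}q\}$. The *cells* of level $\ell\ge0$ are the arcs
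$$[\sigma+i2^{-\ell},\ \sigma+(i+1)2^{-\ell}).$$
They form a binary tree. We process the cells from the shortest to the longest, and *cut* some of them.

For a cell $J$, let $R(J)$ be the set of customers $j$ in $J$ that have $\lambda_j<|J|/q$ and lie in no cut cell properly contained in $J$. We cut $J$ if $R(J)$ is not cheap. The root is always cut. Only cells that contain a customer and are longer than $q\min_j\lambda_j$ need to be examined, and there are polynomially many of these.

The *block* of a cut cell $J$ is the union of $R(J')$ over the uncut children $J'$ of $J$. It is contained in $R(J)$, and $4K$ antennas suffice for it. For a cut cell $J$, every customer of $R(J)$ has $J$ as its smallest cut cell, so the blocks are disjoint. All customers outside the blocks are *free*.

**Lemma 8.** *For every shift, the free customers are covered by at most $2q(1+2\,\mathrm{OPT}/K)$ members of $\mathcal S$, which we can find in polynomial time. For some shift, there is a partition $\mathcal Q^*$ of $U$ into at most $(1+\delta)^2\mathrm{OPT}$ antennas such that each antenna meets at most one block and each block meets at most $M$ antennas.*

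**Proof.** Let $Q$ be an antenna, lying in an arc $I$ of length $\min_{j\in Q}\lambda_j$. If $Q$ meets $R(J)$, then $|J|>q|I|$. Let $\ell$ be the largest level with $2^{-\ell}>q|I|$. If there is none, $Q$ meets no set $R(J)$.

Suppose that $j\in Q\cap R(J)$ and $j'\in Q\cap R(J')$ lie in the same cell of level $\ell$, where $J$ and $J'$ are cut. Both $J$ and $J'$ contain that cell, so by minimality $J=J'$. Since $I$ meets at most two cells of level $\ell$, the antenna $Q$ meets $R(J)$ for at most two cut cells $J$.

It can meet two only if $I$ contains an endpoint of a cell of level $\ell$. Because $q$ is odd, each multiple of $2^{-\ell}/q$ is such an endpoint for exactly one shift. The arc $I$ contains at most one such multiple. Hence $Q$ meets two of these sets for at most one shift.

For each cut cell $J$ other than the root, more than $K$ antennas of an optimal solution meet $R(J)$. So there are at most $1+2\,\mathrm{OPT}/K$ cut cells. A free customer whose smallest cut cell is $J$ has width at least $|J|/(2q)$. Dividing each cut cell into $2q$ equal arcs therefore covers all free customers.

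For some shift, at most $\delta\,\mathrm{OPT}$ antennas of an optimal partition meet two blocks. Split each of them in two. Then, for each block that meets more than $M$ antennas, remove its customers from them and serve it with at most $4K$ new antennas. This increases the total by a factor of at most $1+4K/M=1+\delta$. ∎

Since $\mathrm{OPT}>K$, we have $q\cdot2q(1+2\,\mathrm{OPT}/K)\le6\delta\,\mathrm{OPT}$. Consequently,
$$\text{any set $X$ of non-big free customers can be served by }\ \omega(X)+6\delta\,\mathrm{OPT}\ \text{ antennas.} \tag{3}$$

The algorithm tries all shifts, and we analyze the one given by Lemma 8. We add $n$ empty blocks, and associate each antenna of $\mathcal Q^*$ that meets no block with a separate empty block. There are at most $2n$ blocks in all. From now on, $\varphi_Q$ and $p_j$ refer to $\mathcal Q^*$.

### 5.3 Choosing the plans

Let $T$ be a prime of polynomial size with $T\ge4n^2/\delta$. For each block we keep a list of $T$ plans, initialized using Lemma 7. Let $x_{Bj}$ be the fraction of the plans in the list of $B$ that cover the free customer $j$. Put $y_j=\sum_Bx_{Bj}$, and let $\Gamma$ be the total size of all listed plans divided by $T$. We decrease the potential
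$$\Psi=\Gamma+\sum_{j\in F}\omega_je^{-y_j}.$$

Apply Lemma 7 to each block with prices $\pi_j=\omega_je^{-y_j}$. If the plan found has a value $|P|-\pi(P)$ that is smaller by at least $\delta/(2n)$ than that of a plan in the list, replace the latter and update the prices. This decreases $\Psi$ by at least
$$\frac{\delta}{2nT}-\frac n{T^2}\ge\frac\delta{4nT}.$$
The process therefore stops in polynomial time. It suffices to evaluate the exponentials with inverse polynomial precision.

When it stops, we average over each list and sum over the blocks, and obtain
$$\Gamma\le\sum_{Q\in\mathcal Q^*}\varphi_Q+\sum_{j\in F}\omega_je^{-y_j}(y_j-p_j)+O(\delta)\mathrm{OPT}. \tag{4}$$

The algorithm now proceeds in three steps.

1. Choose one plan from each list, uniformly and independently. Let $Y$ be the set of free customers left uncovered.
2. Apply Lemma 4 to the instance restricted to $Y$, with $v=\omega$ and $\varepsilon=\delta$.
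3. Serve the remaining customers by (3).

Let $\xi_j$ be the indicator of $j\in Y$. Call $j$ a *companion* of $b$ if both are free, $b$ is big, $j\ne b$, and they lie in the same antenna of $\mathcal Q^*$.

Inequality (1) implies $v(C)\ge(1-\beta)v(X)-2\varepsilon n_1$. We apply it with $X$ the set of uncovered companions of uncovered big customers. Put $\kappa=0.59<1-\beta$. Since big customers have $\omega_b=1$, steps 2 and 3 together use at most
$$\sum_{j\in F}\omega_j\xi_j-\kappa\sum_{j\text{ companion of }b}\omega_j\xi_b\xi_j+O(\delta)\mathrm{OPT} \tag{5}$$
antennas.

Clearly $\mathbb E\,\xi_j\le e^{-y_j}$. The events $b\in Y$ and $j\in Y$ may be negatively correlated, however, and the next lemma accounts for this.

**Lemma 9.** *Let $a=1.44$. For any two free customers $b$ and $j$,*
$$\mathbb E[a\xi_b+\xi_j-\kappa\xi_b\xi_j]\le ae^{-y_b}+e^{-y_j}-\kappa e^{-y_b-y_j}.$$

**Proof.** Each of $\mathbb E\,\xi_b$, $\mathbb E\,\xi_j$ and $\mathbb E\,\xi_b\xi_j$ is a product over the blocks. Write $x=x_{Bb}$ and $x'=x_{Bj}$. The three factors of block $B$ are $1-x$, $1-x'$ and a number $\rho$ with
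$$1-x-x'\le\rho\le\min(1-x,\ 1-x').$$

We replace them, one block at a time, by $e^{-x}$, $e^{-x'}$ and $e^{-x-x'}$. Before and after a replacement, the third factor is the least of the three. Hence the product $R$ of the third factors of the other blocks is at most each of the other two such products.

With $\psi(u)=e^{-u}-1+u\ge0$, a replacement therefore increases the left side by at least
$$R\,\bigl(a\psi(x)+\psi(x')-\kappa\psi(x+x')\bigr).$$
This is nonnegative for two reasons. The function $\psi(u)/u^2=\int_0^1(1-z)e^{-zu}\,dz$ is decreasing, and
$$ax^2+x'^2\ge\frac a{a+1}(x+x')^2\ge\kappa(x+x')^2.\qquad∎$$

### 5.4 The ratio

By Lemma 1, the companions of a big customer $b$ have total weight below $0.6911<1/a$. Multiply the inequality of Lemma 9 by $\omega_j$, sum over the companions $j$ of $b$, and use $\mathbb E\,\xi_b\le e^{-y_b}$ for the remaining multiple of $\xi_b$. It follows that the expectation of (5) is at most its value with every $\xi_j$ replaced by $e^{-y_j}$.

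Step 1 uses $\Gamma$ antennas in expectation. By (4), the expected total is at most $\sum_{Q\in\mathcal Q^*}c(Q)+O(\delta)\mathrm{OPT}$, where
$$c(Q)=\varphi_Q+\sum_{j\in Q\cap F}\omega_je^{-y_j}(1+y_j-p_j)-\kappa e^{-y_b}\sum_{j\text{ companion of }b}\omega_je^{-y_j}.$$
The last term is present only if $Q$ contains a big free customer $b$.

**Lemma 10.** *Every $Q\in\mathcal Q^*$ satisfies $c(Q)\le1.6158+O(\delta)$.*

**Proof.** We use the inequality $e^{-y}(1+y-z)\le e^{-z}$, which holds for all real $y$ and $z$.

If $Q$ has type 3, then $c(Q)\le\frac32+2\delta$. If a big customer is marked, then it is the only large free customer of $Q$, and $c(Q)\le1+e^{-1/2}+2\delta<1.607+2\delta$.

In the remaining cases $\varphi_Q=1$. Let $W$ be the $\omega$-weight of the non-big free customers of $Q$, and let $Z=\sum\omega_je^{-p_j}$ over the same customers. If no customer is marked, then $eZ=W$. If a customer of class $k$ is marked, then
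$$eZ=W+\frac{\sqrt e-1}k.$$
In this event all large free customers of $Q$ have class at most $k$, and the small ones weigh $O(\delta)$ in total.

*Suppose that $Q$ has no big free customer.* Then $c(Q)\le1+Z$. At most two customers have class 2, and all others satisfy $\omega_j\le\frac43d_j$. Hence $W\le\frac{13}9$. If $k=2$, then even $W\le1+O(\delta)$. Thus
$$Z\le\frac1e\Bigl(\frac{13}9+\frac{\sqrt e-1}3\Bigr)<0.611.$$

*Suppose that $Q$ has an unmarked big free customer $b$.* We claim that $eZ\le\frac{\sqrt e}2+O(\delta)$, where $\frac{\sqrt e}2>0.824$.

- If nothing is marked, or if $k\ge5$, then $eZ<0.6911+0.13$.
- If $k\in\{3,4\}$, there are at most two large companions. None has class 2 and at most one has class 3, so $eZ\le\frac7{12}+0.217+O(\delta)$.
- If $k=2$, there is one large companion, and $eZ\le\frac12+\frac{\sqrt e-1}2+O(\delta)$.

Put $u=e^{-y_b}\in(0,1]$. The term of $b$ in $c(Q)$ equals $-u\ln u$. For each companion $j$ we apply the opening inequality with $z=p_j+\kappa u$. This gives
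$$c(Q)\le1-u\ln u+\frac{e^{-\kappa u}}{2\sqrt e}+O(\delta).$$
The function of $u$ on the right is concave on $(0,1]$. At $u=0.3171$ its value is below $1.61573$ and its derivative lies between $0$ and $0.0002$. At $u=0.3172$ its derivative is negative. Its maximum is therefore below $1.6158$. ∎

It remains to remove the randomness. The bound (5) holds for every outcome, and it depends only on the events $\xi_j=1$ and $\xi_b\xi_j=1$. Each such event requires the index chosen in every list to lie in a prescribed set.

Even, Goldreich, Luby, Nisan and Veličković [9] proved that the probability of an event of this form changes by at most $2^{-\Omega(k)}$ if the uniform indices are only $k$-wise independent. Take a constant $k$ for which this error is at most $\delta$. Since $\omega(F)\le2\,\mathrm{OPT}$, the expectation of (5) changes by $O(\delta)\mathrm{OPT}$. The expected cost of step 1 does not change.

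We obtain such indices by evaluating a random polynomial of degree less than $k$ over $\mathbb F_T$ at distinct points. We try all $T^k$ polynomials and keep the best result. Lemmas 8 and 10, with $q$ sufficiently large, now give our last main result.

**Theorem 3.** *MinAntVar has a deterministic polynomial-time approximation algorithm with ratio $1.616$.*

BinSchedule reduces to MinAntVar [4, 5]; we include a direct argument. Replace the endpoints of the time windows $[a_i,b_i]$ by their ranks in $\{1,\dots,2n\}$, and put
$$\theta_i=4^{a_i-2n-1},\qquad\lambda_i=4^{b_i-2n-1}.$$
For any set of items, $\max\theta_i-\min\theta_i\le\min\lambda_i$ holds if and only if $\max a_i\le\min b_i$. All positions and widths are at most $1/4$, so the wrap-around plays no role, and the two instances have the same feasible sets.

**Corollary 2.** *BinSchedule has a deterministic polynomial-time approximation algorithm with ratio $1.616$.*

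## 6 Concluding Remarks

Two gaps remain. For general demands we have not determined the best additive constant, which lies between $1+\frac1{2e}\approx1.184$ and $1.255$. Corollary 1 suggests that the lower value may be correct. Reaching it would require a better treatment of the elements of intermediate demand.

For MinAntVar and BinSchedule, the best ratio lies between $3/2$ and $1.616$. Our analysis cannot go below $1+e^{-1/2}\approx1.607$, the cost charged to an antenna with a marked big customer.

The running times of our algorithms are polynomials of very high degree, and we have made no attempt to reduce them.

## Appendix A: proof of Lemma 2

Suppose that FFD creates $N\ge2$ parts. Let $z$ be the first element of the last part, and let $\Lambda$ be its class. Discard all elements considered after $z$. Each of the first $N-1$ parts then has demand above $1-1/\Lambda$, and $w_z>1/\Lambda$. It suffices to show that the deficits $(1-w(Q))_+$ of these parts sum to at most $1/\Lambda$.

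Let $k_j$ be the class of the first element of part $j$. Consider part $j<N$ at the moment when part $j+1$ is opened.

If $k_{j+1}=k_j$, then the part contains only elements of class $k_j$, and its demand exceeds $1-1/k_j$. So it has $k_j$ elements, its weight is at least 1, and there is no deficit.

Otherwise $\lambda=k_{j+1}>k_j$, and so $\lambda\ge3$. The part has demand above $1-1/\lambda$, made up of elements of class at most $\lambda$. Its slack therefore exceeds
$$\frac{\lambda-1}{\lambda(\lambda+1)}\ge\frac1{\lambda+3},$$
and its deficit is at most $\bigl(\frac1\Lambda-\frac1{\lambda+3}\bigr)_+$.

Each value $\lambda\in\{3,\dots,\Lambda\}$ arises in this way at most once. For $\Lambda\ge4$ the deficits sum to at most
$$\frac1\Lambda\Bigl(\frac1{\Lambda+1}+\frac2{\Lambda+2}+\frac3{\Lambda+3}\Bigr)<\frac1\Lambda.$$
For $\Lambda=3$ they sum to at most $1/6$, and for $\Lambda=2$ there are none. Hence $w(X)\ge N-1$. ∎
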